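\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym,theorem}

\title{Sharp isoperimetric and Moser-Trudinger type inequalities for the harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{cor}[trm]{Corollary}
\newtheorem{rmk}{Remark}
\newtheorem{oq}{Open question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\diver}{div}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain containing the origin, with harmonic measure $\omega_\Omega$ at the origin and with the same volume as a ball of radius $r_\Omega$. We prove that
$$\int_{\de\Omega}|x|^p\,d\omega_\Omega\le r_\Omega^p\quad\text{for }0<p\le n+2,$$
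and we determine the cases of equality. The exponent $n+2$ is optimal. This settles in every dimension a conjecture of Sakai, who proved the inequality for $p\le n+2^{1-n}$. The proof follows the level sets of the quotient of the Green function by the fundamental solution, and uses a weighted isoperimetric inequality which is an equality on every ball.

For $n\ge3$ we also find the largest $\alpha_n$ such that
$$\sup_\Omega\int_{\de\Omega}e^{\alpha_n(|x|/r_\Omega)^{\frac{n}{n-1}}}d\omega_\Omega<\infty,$$
and show that no weight tending to infinity can be inserted in the integral. This extends a planar theorem of Ess\'en. Both inequalities hold for unbounded domains of finite measure as well.
\end{abstract}

\section{Introduction}

A classical isoperimetric principle states that, among all domains of given volume containing the origin, the centred ball maximizes the mean exit time of a Brownian motion started at the origin, see e.g. \cite{tal}, \cite{AS}. Let $\omega_\Omega$ be the harmonic measure at the origin of a bounded domain $\Omega\subset\R^n$, and let $r_\Omega$ be the radius of a ball of volume $|\Omega|$. Then this principle reads
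\begin{equation}\label{p=2}
\int_{\de\Omega}|x|^2\,d\omega_\Omega\le r_\Omega^2.
\end{equation}
In the plane \eqref{p=2} amounts to the area inequality of Alexander, Taylor and Ullman \cite{ATU}.

Higher moments of $\omega_\Omega$ reward a domain for reaching far from the origin, and the symmetrization arguments which give \eqref{p=2} no longer apply. In this paper we determine for which moments the ball remains optimal, and the exact exponential integrability of $|x|$ with respect to $\omega_\Omega$.

We borrow our starting point from the proof of the fractional Moser-Trudinger inequality by Iula, Maalaoui and Martinazzi \cite{IMM}. They write the Green function as $G=F-H$, where $F$ is the fundamental solution, obtain $0<G\le F$ from the maximum principle, and insert this in the Green representation formula, so that a sharp inequality of Adams \cite{ada} applies. We use this comparison for the Laplacian, in two ways. For the moments it lets us foliate $\Omega$ by the level sets of $G/F$. For the exponential integral it provides the initial energy bound in an argument of Adams type.

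\medskip

We first fix some notation. Throughout $n\ge2$, $n':=\frac{n}{n-1}$, $B_r$ is the open ball of radius $r$ centred at $0$, $b_k$ is the volume of the unit ball of $\R^k$, and $\sigma:=nb_n$ is the area of $\de B_1$. For a set $E$ of finite measure we put $r_E:=(|E|/b_n)^{1/n}$. We call $\Omega\subset\R^n$ \emph{admissible} if it is open and connected, $0\in\Omega$ and $|\Omega|<\infty$. For such $\Omega$ and a continuous subharmonic function $\Phi$ on $\R^n$ we set
\begin{equation}\label{defH}
\HH_\Omega(\Phi):=\sup\left\{\int_{\de\Omega'}\Phi\,d\omega_{\Omega'}:\ \Omega'\Subset\Omega\text{ smooth and admissible}\right\}.
\end{equation}
The integral in \eqref{defH} increases with $\Omega'$, and $\HH_\Omega(\Phi)$ is the value at $0$ of the least harmonic majorant of $\Phi$ in $\Omega$. If $\Omega$ is bounded, then $\HH_\Omega(\Phi)=\int_{\de\Omega}\Phi\,d\omega_\Omega$.

\subsection{Sakai's conjecture}

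In 1987 Sakai \cite{sak} studied the constants
$$c_n(p):=\sup_{\Omega\text{ admissible}}\frac{\HH_\Omega(|x|^p)^{1/p}}{r_\Omega}\ge1,\qquad p>0.$$
He proved that $c_n(p)$ is comparable to $p^{1/n'}$ for $p\ge1$, and that
$$c_n(p)=1\quad\text{for }p\le n+2^{1-n}.$$
On the other hand a small translation of the ball shows that $c_n(p)>1$ for $p>n+2$. Sakai's conjecture is that $n+2$ is the true threshold; see also \cite{MP} and \cite{pru} for this circle of problems. For simply connected planar domains the case $p=4$ follows from an elementary estimate on the Taylor coefficients of the Riemann map, compare \cite{AM}, \cite{MP}. For $n\ge3$ we know of no improvement on Sakai's range. Our main result proves the conjecture.

\begin{trm}\label{main}
Let $n\ge2$ and $0<p\le n+2$. Then every admissible domain $\Omega\subset\R^n$ satisfies
\begin{equation}\label{sakai}
\HH_\Omega(|x|^p)\le r_\Omega^p.
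\end{equation}
Equality holds if and only if $\Omega$ is the ball $B_{r_\Omega}$ with a (possibly empty) polar set removed. For every $p>n+2$ there is a ball for which \eqref{sakai} fails.
\end{trm}

\begin{rmk}
At $p=n+2$ the maximum is degenerate. Indeed, if $\Omega$ is the unit ball centred at a point $a\in B_1$, then $\HH_\Omega(|x|^{n+2})=1-|a|^4$, see \eqref{balls}. We shall prove \eqref{sakai} with a remainder term, inequality \eqref{remainder}, which is an equality for all these balls.
\end{rmk}

\subsection{A weighted isoperimetric inequality}

The geometric ingredient of Theorem \ref{main} is the following.

\begin{prop}\label{iso}
For every non-empty bounded open set $E\subset\R^n$ with smooth boundary we have
\begin{equation}\label{isoineq}
\int_{\de E}|x|^2\,dS\ge\frac{n}{r_E}\int_E|x|^2\,dx+\frac{2n}{n+2}\,r_E|E|.
\end{equation}
Equality holds for every ball, whatever its centre.
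\end{prop}

Among sets of given volume the centred ball minimizes the right-hand side of \eqref{isoineq}. Hence Proposition \ref{iso} refines the theorem of Betta, Brock, Mercaldo and Posteraro \cite{BBMP} that it minimizes the left-hand side. A quantitative form of that theorem is due to Brasco, De Philippis and Ruffini \cite{BDR}. Here we need the exact constants in \eqref{isoineq}, because of the degeneracy just mentioned. Our proof adapts Gromov's transport proof of the isoperimetric inequality \cite{MS}, in the version based on the Brenier map (see \cite{FMP}, \cite{CNV}). We apply it both to the map and to its inverse.

\subsection{A Moser-Trudinger type inequality for the harmonic measure}

Answering a question of Moser, Chang and Marshall \cite{CM} proved that the boundary mean of $e^{|f|^2}$ is uniformly bounded over all holomorphic functions on the unit disk with $f(0)=0$ and $\int|f'|^2dx\le\pi$. The best constant, conjectured by Andreev and Matheson \cite{AM}, was recently determined by Frank and Ivanisvili \cite{FI}. Ess\'en \cite{ess} showed that $\HH_\Omega(e^{|x|^2})$ is uniformly bounded over all planar admissible domains of area $\pi$. The Chang-Marshall theorem has been extended to quasiregular maps in space \cite{PR}. We prove the extension of Ess\'en's theorem to $\R^n$, which as far as we know is new.

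Let $j^2$, with $j>0$, be the first Dirichlet eigenvalue of the unit ball of $\R^{n-1}$, and set
\begin{equation}\label{alphan}
\alpha_n:=j\left(\frac{b_{n-1}}{b_n}\right)^{\frac1{n-1}}.
\end{equation}
For $n=2$ this gives Ess\'en's exponent $\alpha_2=1$.

\begin{trm}\label{MT}
For every $n\ge3$ there is $C_n<\infty$ such that
\begin{equation}\label{MTineq}
\HH_\Omega\left(e^{\alpha_n(|x|/r_\Omega)^{n'}}\right)\le C_n\quad\text{for every admissible }\Omega\subset\R^n.
\end{equation}
Moreover, if $h:[0,\infty)\to[0,\infty)$ is a Borel function with $\lim_{t\to\infty}h(t)=\infty$, then
\begin{equation}\label{MTsharp}
\sup_{\Omega\text{ admissible, bounded}}\ \int_{\de\Omega}h\left(\frac{|x|}{r_\Omega}\right)e^{\alpha_n(|x|/r_\Omega)^{n'}}d\omega_\Omega=\infty.
\end{equation}
In particular $\alpha_n$ cannot be increased.
\end{trm}

This turns Sakai's order of growth of $c_n(p)$ into an asymptotic formula.

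\begin{cor}\label{asym}
For $n\ge3$ we have
$$c_n(p)=\left(\frac{p}{e\,n'\alpha_n}\right)^{\frac1{n'}}\left(1+O(p^{-1})\right)\quad\text{as }p\to\infty.$$
\end{cor}

The arguments below leave two natural questions unanswered.

\begin{oq}
What is the value of $c_n(p)$ for a given $p>n+2$, and which domains attain it?
\end{oq}

\begin{oq}
What is the best constant in \eqref{MTineq} for $n\ge3$, and is it attained?
\end{oq}

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of Theorem \ref{main}, Proposition \ref{iso} and Theorem \ref{MT} respectively. The known results that we use are stated in the appendix.

\section{Theorem \ref{main}}\label{sec2}

\subsection{Idea of the proof}

Let $n\ge3$ and let $G$ be the Green function of $\Omega$ with pole at $0$. The Green representation formula gives
$$\int_{\de\Omega}|x|^{n+2}d\omega_\Omega=2n(n+2)\int_\Omega G\,|x|^n\,dx.$$
Replacing $G$ by $F$, as in \cite{IMM}, leads to $\int_\Omega|x|^2dx$, which is not controlled by $|\Omega|$. So we keep the quotient $G/F\in(0,1)$ and integrate over its level sets.

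The classical proof of \eqref{p=2} combines the coarea formula and the isoperimetric inequality on the level sets of the torsion function or of $G$, see \cite{tal}. The level sets of $G/F$ have two advantages here. Each of them bounds a domain whose Green function is known explicitly in terms of $G$. Moreover, when $\Omega$ is a ball with arbitrary centre, they are all spheres, so nothing is lost along the degenerate direction. The exponent $n+2$ is the one for which the weight $|x|^2$ appears both in the volume term and in the perimeter term, and Proposition \ref{iso} then closes a differential inequality. For $n=2$ the same computation works with the level sets of $G$.

\subsection{Proof of Theorem \ref{main}}

The fundamental solution of $-\Delta$ is
$$F(x)=\frac{|x|^{2-n}}{(n-2)\sigma}\quad(n\ge3),\qquad F(x)=-\frac{\log|x|}{2\pi}\quad(n=2).$$

\begin{lemma}\label{green}
Let $\Omega$ be smooth, bounded and admissible. Let $H$ be the harmonic function in $\Omega$ with $H=F$ on $\de\Omega$, and set $G:=F-H$. Then $G>0$ in $\Omega\setminus\{0\}$, $\nabla G\ne0$ on $\de\Omega$, and for $n\ge3$
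\begin{equation}\label{G<F}
H>0\ \text{ on }\bar\Omega,\qquad 0<G<F\ \text{ in }\Omega\setminus\{0\}.
\end{equation}
Moreover $d\omega_\Omega=|\nabla G|\,dS$, and for $\Phi\in C^2(\bar\Omega)$
\begin{equation}\label{repr}
\int_{\de\Omega}\Phi\,d\omega_\Omega=\Phi(0)+\int_\Omega G\,\Delta\Phi\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Apply the maximum principle to $H$ in $\Omega$, and the maximum principle and Hopf's lemma to $G$ in $\Omega\setminus\bar B_\ve$ for small $\ve$. The last two claims are Green's formula.
\end{proof}

With $G$ and $H$ as in Lemma \ref{green} we define on $\Omega\setminus\{0\}$
\begin{equation}\label{defphi}
\phi:=\frac1{n-2}\log\frac HF\quad(n\ge3),\qquad\phi:=-2\pi G\quad(n=2),
\end{equation}
and for $t\le0$
\begin{equation}\label{defOmegat}
\Omega_t:=\{x\in\Omega\setminus\{0\}:\phi(x)<t\}\cup\{0\}.
\end{equation}
By Lemma \ref{green} the function $\phi$ is negative and real-analytic, and $\phi-\log|x|$ extends smoothly to $\bar\Omega$. On $\de\Omega$ we have $\phi=0$ and $\nabla\phi\ne0$. Hence $\Omega_0=\Omega$, and the critical points of $\phi$ form a compact subset of $\Omega\setminus\{0\}$. By Proposition \ref{sard} all but finitely many $t\le0$ are regular values. Since $\phi$ is analytic and non-constant, all its level sets have measure zero.

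For $t\le0$ set
$$r(t):=r_{\Omega_t},\qquad J(t):=\frac{n+2}{\sigma}\int_{\Omega_t}|x|^2dx,$$
and for regular values $t$ set
$$P(t):=\frac1\sigma\int_{\de\Omega_t}|x|^2dS.$$
The functions $r$ and $J$ are continuous, and $r$ is smooth near each regular value.

\begin{lemma}\label{ode}
There is a function $M\in C^1((-\infty,0])$ such that
\begin{equation}\label{odeM}
M'+(n-2)M=2nJ,
\end{equation}
and for every regular value $t$ the set $\Omega_t$ is smooth and admissible, with
\begin{equation}\label{CS}
M(t)=\int_{\de\Omega_t}|x|^{n+2}d\omega_{\Omega_t},\qquad r(t)^{n-1}r'(t)M(t)\ge P(t)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ solve $\gamma'+(n-2)\gamma=1$ with $\gamma(0)=0$. Thus $\gamma(s)=\frac{1-e^{-(n-2)s}}{n-2}$ for $n\ge3$ and $\gamma(s)=s$ for $n=2$. Define
\begin{equation}\label{defM}
M(t):=\frac{2n(n+2)}{\sigma}\int_{\Omega_t}|x|^2\gamma(t-\phi(x))\,dx.
\end{equation}
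Since $\gamma(0)=0$ and the level sets of $\phi$ have measure zero, we can differentiate under the integral sign. This shows that $M\in C^1$ and gives \eqref{odeM}.

Let $t$ be a regular value and set
$$G_t:=\frac{|x|^{2-n}}{\sigma}\,\gamma(t-\phi).$$
By \eqref{defphi} we have $G_t=F-e^{-(n-2)t}H$ for $n\ge3$, and $G_t=G+\frac t{2\pi}$ for $n=2$. In both cases $G_t-F$ is harmonic, $G_t>0$ in $\Omega_t$, and $G_t=0$ on $\de\Omega_t$. By the maximum principle every component of $\Omega_t$ contains the origin. So $\Omega_t$ is admissible and $G_t$ is its Green function.

Since $\Delta|x|^{n+2}=2n(n+2)|x|^n$, formula \eqref{repr} on $\Omega_t$ gives the identity in \eqref{CS}. As $\gamma'(0)=1$, on $\de\Omega_t$ we have $|\nabla G_t|=\sigma^{-1}|x|^{2-n}|\nabla\phi|$. Therefore
$$M(t)=\frac1\sigma\int_{\de\Omega_t}|x|^4|\nabla\phi|\,dS.$$
On the other hand $r^n=n|\Omega_t|/\sigma$, so by the coarea formula
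$$r(t)^{n-1}r'(t)=\frac1\sigma\int_{\de\Omega_t}\frac{dS}{|\nabla\phi|}.$$
The Cauchy-Schwarz inequality now gives the inequality in \eqref{CS}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
For a set $E$ with $0<|E|<\infty$ put
$$\delta(E):=\frac{n+2}{n|E|\,r_E^2}\int_E|x|^2dx-1.$$
Then $\delta(E)\in[0,\infty]$, and $\delta(E)=0$ if and only if $E=B_{r_E}$ up to a null set. We shall prove that
\begin{equation}\label{remainder}
1-\frac{\HH_\Omega(|x|^{n+2})}{r_\Omega^{n+2}}\ge\frac{n^2}{n+2}\int_{-\infty}^0e^{(n-2)t}\,\delta(\Omega_t)^2\,dt.
\end{equation}

\medskip

\noindent\emph{Step 1. Proof of \eqref{remainder} for smooth bounded domains.}
Write $\delta=\delta(\Omega_t)$ and $m:=M/r^{n+2}$. By definition $J=r^{n+2}(1+\delta)$. At a regular value, Proposition \ref{iso} applied to $\Omega_t$ gives
$$P\ge\frac{n}{n+2}\,\frac Jr+\frac2{n+2}\,r^{n+1}=r^{n+1}\left(1+\frac{n\delta}{n+2}\right).$$
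Together with \eqref{CS} this yields
$$m\,\frac{r'}r=\frac{r^{n-1}r'M}{r^{2n+2}}\ge\left(1+\frac{n\delta}{n+2}\right)^2.$$
Hence by \eqref{odeM}
\[
\begin{split}
m'+(n-2)m&=2n(1+\delta)-(n+2)\,m\,\frac{r'}r\\
&\le2n(1+\delta)-(n+2)-2n\delta-\frac{n^2\delta^2}{n+2}\\
&=n-2-\frac{n^2\delta^2}{n+2}.
\end{split}
\]
In other words, for all but finitely many $t$,
\begin{equation}\label{mono}
\frac d{dt}\Big[e^{(n-2)t}\big(1-m(t)\big)\Big]\ge\frac{n^2}{n+2}\,e^{(n-2)t}\delta(\Omega_t)^2.
\end{equation}
The function in brackets is continuous on $(-\infty,0]$, so we can integrate \eqref{mono}.

Since $\phi-\log|x|$ is continuous on $\bar\Omega$, there is $\rho>0$ such that $|x|=\rho e^t(1+o(1))$ uniformly on $\de\Omega_t$ as $t\to-\infty$. Then $r(t)=\rho e^t(1+o(1))$. Because $\omega_{\Omega_t}$ is a probability measure, \eqref{CS} gives $M(t)=(\rho e^t)^{n+2}(1+o(1))$. Thus $m(t)\to1$, and integrating \eqref{mono} over $(-\infty,0)$ we obtain \eqref{remainder}.

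\medskip

\noindent\emph{Step 2. General domains.}
Let $\Omega$ be admissible and let $G=F-H$ be its Green function, see Proposition \ref{potential}. When $n\ge3$ we have $H\ge0$. Also $H\not\equiv0$, since $G$ tends to $0$ at some boundary point while $F$ is positive. So $H>0$, and we can again define $\phi$ and $\Omega_t$ by \eqref{defphi}-\eqref{defOmegat}.

Let $\Omega^k\uparrow\Omega$ be an exhaustion by smooth bounded admissible domains. Their Green functions increase to $G$, hence the corresponding functions $\phi_k$ decrease to $\phi$, and $\Omega^k_t\uparrow\Omega_t$ for every $t$. By monotone convergence $\delta(\Omega_t^k)\to\delta(\Omega_t)$. Step 1 and Fatou's lemma give \eqref{remainder} for $\Omega$.

This proves \eqref{sakai} for $p=n+2$. For $p<n+2$, H\"older's inequality on each $\de\Omega^k$ gives
\begin{equation}\label{holder}
\HH_\Omega(|x|^p)^{\frac1p}\le\HH_\Omega(|x|^{n+2})^{\frac1{n+2}}\le r_\Omega.
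\end{equation}

\medskip

\noindent\emph{Step 3. The cases of equality.}
Assume that equality holds in \eqref{sakai} for some $p\le n+2$. By \eqref{holder} it holds for $p=n+2$, so by \eqref{remainder} $\delta(\Omega_t)=0$ for a.e. $t<0$. Since $\bigcap_t\Omega_t=\{0\}$ and $|\Omega|<\infty$, we can choose such a $t$ with $\bar B_{r(t)}\subset\Omega$.

Up to null sets, $\phi<t$ in $B_{r(t)}$ and $\phi\ge t$ in $\Omega\setminus B_{r(t)}$. By continuity $\phi=t$ on $\de B_{r(t)}$. Then $H$ is constant on this sphere, hence in $B_{r(t)}$, hence in $\Omega$. So $G=F-F|_{\de B_\rho}$ for some $\rho>0$, and $G>0$ forces $\Omega\subset B_\rho$.

The function $G$ does not tend to $0$ at any point of $\de\Omega\cap B_\rho$, so this set is polar by Proposition \ref{potential}. It therefore does not disconnect $B_\rho$, whence $B_\rho\setminus\Omega=\de\Omega\cap B_\rho$ is polar and $\rho=r_\Omega$. Conversely, removing a closed polar set from a ball changes neither its volume nor its harmonic measure.

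\medskip

\noindent\emph{Step 4. Optimality of the exponent.}
Let $\Omega=a+B_1$ with $|a|<1$. By Poisson's formula $d\omega_\Omega=\frac{1-|a|^2}{\sigma|x|^n}dS$. With $q:=p-n$ we get
\begin{equation}\label{balls}
\begin{split}
\HH_\Omega(|x|^p)&=\frac{1-|a|^2}{\sigma}\int_{\de B_1}|a+\xi|^q\,dS(\xi)\\
&=1+\left(\frac{q(q+n-2)}{2n}-1\right)|a|^2+O(|a|^4)
\end{split}
\end{equation}
as $a\to0$. For $q>2$ the coefficient of $|a|^2$ is positive, so \eqref{sakai} fails for small $a\ne0$.
\hfill$\square$

\begin{rmk}
For $q=2$ the first line of \eqref{balls} equals $1-|a|^4$. For this domain $\Omega_t$ is an Apollonius ball, whose centre lies at distance $|a|e^tr(t)$ from the origin. Hence $\delta(\Omega_t)=\frac{n+2}n|a|^2e^{2t}$, and both sides of \eqref{remainder} equal $|a|^4$.
\end{rmk}

\subsection{A few consequences of Theorem \ref{main}}

The first consequence is a sharp pointwise estimate for the Poisson equation. Unlike in Talenti's comparison theorem \cite{tal}, the weight is radially increasing and is not rearranged.

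\begin{cor}
Let $\Omega$ be bounded and admissible, and let $0\le q\le n$. If $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ vanishes on $\de\Omega$ and $|\Delta u(x)|\le|x|^q$ in $\Omega$, then
$$|u(0)|\le\frac{r_\Omega^{q+2}}{(q+2)(q+n)}.$$
The constant is sharp, and the estimate fails for every $q>n$.
\end{cor}

\begin{proof}
Let $\Phi:=\frac{|x|^{q+2}}{(q+2)(q+n)}$, so that $\Delta\Phi=|x|^q$. The functions $\Phi\pm u$ are subharmonic and equal $\Phi$ on $\de\Omega$. Hence $|u(0)|\le\HH_\Omega(\Phi)$. On a ball equality holds for the solution of $-\Delta u=|x|^q$ with zero boundary values. All claims now follow from Theorem \ref{main}.
\end{proof}

For $n=2$ we can replace $H^2$ by $H^4$ in the inequality of \cite{ATU}. The area below is counted without multiplicity.

\begin{cor}
If $f$ is holomorphic in the unit disk $D$ and $f(0)=0$, then
$$\pi\|f\|_{H^4}^2\le|f(D)|.$$
\end{cor}

\begin{proof}
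We may assume that $f$ is non-constant and that $\Omega:=f(D)$ has finite area. If $v$ is the least harmonic majorant of $|x|^4$ in $\Omega$, then $v\circ f$ is a harmonic majorant of $|f|^4$. Hence $\|f\|_{H^4}^4\le v(0)\le r_\Omega^4$.
\end{proof}

\section{Proof of Proposition \ref{iso}}\label{sec3}

Both sides of \eqref{isoineq} scale in the same way, so we may assume that $|E|=|B_1|$. Let $T$ be the Brenier map from $E$ to $B_1$ and let $\tilde T$ be the Brenier map from $B_1$ to $E$, as in Proposition \ref{brenier}. They are bounded vector fields on $\R^n$, and $|T|\le1$. In the sense of distributions on $\R^n$ they satisfy
$$\diver T\ge n\chi_E,\qquad\diver\tilde T\ge n\chi_{B_1}.$$

Let $\eta_\ve\ge0$ be a standard mollifier and $T_\ve:=\eta_\ve*T$. Then $|T_\ve|\le1$ and $\diver T_\ve\ge n\,\eta_\ve*\chi_E$. By the divergence theorem
$$\int_{\de E}|x|^2dS\ge\int_E\diver(|x|^2T_\ve)\,dx\ge n\int_E|x|^2\,\eta_\ve*\chi_E\,dx+2\int_Ex\cdot T_\ve\,dx.$$
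Letting $\ve\to0$ we obtain
\begin{equation}\label{first}
\int_{\de E}|x|^2dS\ge n\int_E|x|^2dx+2\int_Ex\cdot T(x)\,dx.
\end{equation}

We estimate the last term by means of the inverse map. Since $T$ preserves the measure and $\tilde T(T(x))=x$ for a.e. $x\in E$,
$$\int_Ex\cdot T(x)\,dx=\int_{B_1}\tilde T(y)\cdot y\,dy.$$
Set $\tilde T_\ve:=\eta_\ve*\tilde T$, write $y=-\frac12\nabla(1-|y|^2)$ and integrate by parts. This gives
\[
\begin{split}
\int_{B_1}\tilde T(y)\cdot y\,dy&=\lim_{\ve\to0}\frac12\int_{B_1}(1-|y|^2)\diver\tilde T_\ve\,dy\\
&\ge\frac n2\int_{B_1}(1-|y|^2)\,dy=\frac n{n+2}|B_1|.
\end{split}
\]
Inserting this in \eqref{first} proves \eqref{isoineq}. For $E=a+B_1$ both sides of \eqref{isoineq} equal $nb_n(1+|a|^2)$.
\hfill$\square$

\section{Proof of Theorem \ref{MT}}\label{sec4}

In this section $n\ge3$, and $C$ and $c$ denote positive constants depending only on $n$. We combine \eqref{G<F} with Carleman's method \cite{car}, \cite{FH}, in the energy form familiar from Saint-Venant's principle \cite{tou}. The endpoint exponent is reached by a level set argument modelled on the proof of Adams' lemma \cite{ada}.

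By \eqref{defH}, and since $r_{\Omega'}\le r_\Omega$ for $\Omega'\subset\Omega$, it suffices to prove \eqref{MTineq} for $\Omega$ smooth and bounded. After a dilation we may assume that
$$|\Omega|=\kappa^{n-1},\qquad\kappa:=j\,b_{n-1}^{\frac1{n-1}}.$$
Then $r_\Omega^{n'}=\alpha_n$, and we have to show that
\begin{equation}\label{goal}
\int_{\de\Omega}e^{|x|^{n'}}d\omega_\Omega\le C.
\end{equation}
Let $A(s)$ be the area of $\Omega\cap\de B_s$. It is positive exactly for $0<s<\ell:=\sup_\Omega|x|$. With $C_0$ as in Lemma \ref{FK}, set
$$a(s):=\kappa A(s)^{-\frac1{n-1}}\in(0,\infty],\qquad k(s):=\left(a(s)^2-\frac{C_0}{s^2}\right)_+^{\frac12}.$$
Then
\begin{equation}\label{ak}
\int_0^\infty a^{1-n}ds=1,\qquad k(s)\ge a(s)-\frac{C_0}{s^2a(s)}.
\end{equation}

\medskip

\noindent\emph{Step 1. Decay of the energy of the Green function.}
Let $G$ be as in Lemma \ref{green}, extended by $0$ outside $\Omega$, and put
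$$\mathcal E(s):=\int_{\Omega\setminus B_s}|\nabla G|^2dx.$$
Testing $-\Delta G=\delta_0$ with $\min\{G,\lambda\}$ gives $\int_{\{G<\lambda\}}|\nabla G|^2dx=\lambda$ for every $\lambda>0$. By \eqref{G<F} we have $G<F|_{\de B_s}$ outside $B_s$, hence
\begin{equation}\label{E0}
\mathcal E(s)\le\frac{s^{2-n}}{(n-2)\sigma}.
\end{equation}
Testing instead with $G$ times radial cut-off functions, we find for a.e. $s$
$$\mathcal E(s)=-\int_{\Omega\cap\de B_s}G\,\de_rG\,dS.$$
Hence, by Lemma \ref{FK}, for a.e. $s\in(0,\ell)$
$$2k(s)\mathcal E(s)\le\int_{\Omega\cap\de B_s}\left(k(s)^2G^2+(\de_rG)^2\right)dS\le\int_{\Omega\cap\de B_s}|\nabla G|^2dS=-\mathcal E'(s).$$
Together with \eqref{E0} this gives
\begin{equation}\label{decay}
\mathcal E(R)\le Cs^{2-n}\exp\left(-2\int_s^Rk(\rho)\,d\rho\right)\quad\text{for }0<s\le R<\ell.
\end{equation}

\medskip

\noindent\emph{Step 2. The tail of the harmonic measure.}
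For $R\ge1$ put $\tau=\tau(R):=R^{\frac1{n-1}}$, so that $\tau^n=\tau R=R^{n'}$. Define
$$U(R):=\tau^n\int_R^\infty a^{1-n}ds,\qquad V(R):=\tau\left|\left\{s\in(\tau^{-1},R):a(s)>3\tau\right\}\right|,$$
and $W:=U+V$. We claim that
\begin{equation}\label{tail}
\omega_\Omega\left(\{|x|\ge R+\tau^{-1}\}\right)\le Ce^{-R^{n'}-\frac1nW(R)}.
\end{equation}
We may assume that $R<\ell$, since otherwise the left-hand side vanishes. Let $\eta(x):=\min\{1,\tau(|x|-R)_+\}$. As $\eta$ vanishes near the origin, integration by parts gives
$$\omega_\Omega\left(\{|x|\ge R+\tau^{-1}\}\right)\le\int_{\de\Omega}\eta\,d\omega_\Omega=-\int_\Omega\nabla G\cdot\nabla\eta\,dx\le\tau\,\mathcal E(R)^{\frac12}|\Omega\setminus B_R|^{\frac12}.$$
We have $|\Omega\setminus B_R|=\kappa^{n-1}\tau^{-n}U(R)$. When we apply \eqref{decay} with $s=\tau^{-1}$ the powers of $\tau$ cancel, and we get
\begin{equation}\label{tail1}
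\omega_\Omega\left(\{|x|\ge R+\tau^{-1}\}\right)\le C\,U(R)^{\frac12}\exp\left(-\int_{1/\tau}^Rk\,ds\right).
\end{equation}

Next we check that for $0<s<\ell$
\begin{equation}\label{young}
k(s)+\frac{\tau^na(s)^{1-n}}{n-1}\ge n'\tau+\tau\chi_{\{a>3\tau\}}(s)-\frac{2C_0}{\tau s^2}.
\end{equation}
If $a\le\frac\tau2$, the second term on the left is already at least $\frac{2^{n-1}}{n-1}\tau\ge n'\tau$. If $a>\frac\tau2$, then $k\ge a-\frac{2C_0}{\tau s^2}$ by \eqref{ak}, and the arithmetic-geometric mean inequality gives $a+\frac{\tau^na^{1-n}}{n-1}\ge n'\tau$. If moreover $a>3\tau$, then $a\ge n'\tau+\tau$. This proves \eqref{young}.

Integrating \eqref{young} over $(\tau^{-1},R)$ and using \eqref{ak}, we obtain
\[
\begin{split}
\int_{1/\tau}^Rk\,ds&\ge n'(\tau R-1)-\frac{\tau^n-U(R)}{n-1}+V(R)-2C_0\\
&\ge R^{n'}+\frac{U(R)}{n-1}+V(R)-C.
\end{split}
\]
Since $U^{\frac12}e^{-\frac U{n-1}}\le Ce^{-\frac Un}$, the claim \eqref{tail} follows from \eqref{tail1}.

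\medskip

\noindent\emph{Step 3. The sublevel sets of $W$.}
We show that for every $\Lambda\ge1$
\begin{equation}\label{sublevel}
\left|\left\{t\ge1:W(t^{1/n'})\le\Lambda\right\}\right|\le8\cdot3^n\Lambda.
\end{equation}
Let $t_1<t_2$ belong to this set, with $t_1\ge2\cdot3^n\Lambda$. Put $R_i:=t_i^{1/n'}$ and $\tau_2:=\tau(R_2)$. Splitting the interval $(R_1,R_2)$ according to whether $a>3\tau_2$ or $a\le3\tau_2$, we get
\[
\begin{split}
R_2-R_1&\le\frac{V(R_2)}{\tau_2}+(3\tau_2)^{n-1}\int_{R_1}^\infty a^{1-n}ds\\
&\le\frac{R_2\Lambda}{t_2}+\frac{3^{n-1}R_2\Lambda}{t_1}\le\theta R_2,\qquad\text{where }\theta:=\frac{3^n\Lambda}{t_1}\le\frac12.
\end{split}
\]
Since $n'\le2$, it follows that $t_2/t_1\le(1-\theta)^{-2}\le1+6\theta$. That is, $t_2-t_1\le6\cdot3^n\Lambda$. So the part of the set lying in $[2\cdot3^n\Lambda,\infty)$ has diameter at most $6\cdot3^n\Lambda$, and \eqref{sublevel} follows.

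\medskip

\noindent\emph{Step 4. Conclusion of the proof of \eqref{MTineq}.}
If $t=R^{n'}\ge1$, then $(R+\tau^{-1})^{n'}=t(1+t^{-1})^{n'}\le t+3$. By \eqref{tail} and \eqref{sublevel}
\[
\begin{split}
\int_{\de\Omega}e^{|x|^{n'}}d\omega_\Omega&\le e^4+\int_1^\infty e^{t+3}\,\omega_\Omega\big(\{|x|^{n'}>t+3\}\big)\,dt\\
&\le e^4+C\int_1^\infty e^{-\frac1nW(t^{1/n'})}dt\\
&\le e^4+C\sum_{\Lambda=1}^\infty\Lambda\,e^{-\frac{\Lambda-1}n}\le C.
\end{split}
\]
This is \eqref{goal}.

\medskip

\noindent\emph{Step 5. Proof of \eqref{MTsharp}.}
For $L\ge1$ consider the cylinder
$$Z_L:=\{(x_1,x')\in\R\times\R^{n-1}:-1<x_1<L,\ |x'|<1\},$$
and let $\Gamma_L$ be its face $\{x_1=L\}$. Let $\psi$ be the first Dirichlet eigenfunction of the unit ball of $\R^{n-1}$, normalized by $\max\psi=\psi(0)=1$. The function
$$\frac{\sinh(j(x_1+1))}{\sinh(j(L+1))}\,\psi(x')$$
is harmonic in $Z_L$, is at most $1$ on $\Gamma_L$, and vanishes on the rest of $\de Z_L$. Evaluating it at the origin gives
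\begin{equation}\label{cyl1}
\omega_{Z_L}(\Gamma_L)\ge\frac{\sinh j}{\sinh(j(L+1))}\ge c\,e^{-jL}.
\end{equation}
Since $r_{Z_L}^n=(L+1)b_{n-1}/b_n$, by \eqref{alphan} we have for $x\in\Gamma_L$
\begin{equation}\label{cyl2}
\alpha_n\left(\frac{|x|}{r_{Z_L}}\right)^{n'}\ge jL\left(1+\frac1L\right)^{-\frac1{n-1}}\ge jL-j.
\end{equation}
Therefore the integral in \eqref{MTsharp} for $\Omega=Z_L$ is at least $c\inf\{h(s):s\ge L/r_{Z_L}\}$. This tends to infinity as $L\to\infty$.
\hfill$\square$

\medskip

\noindent\emph{Proof of Corollary \ref{asym}.}
Put $q:=p/n'$. Since $y^q\le(q/e)^qe^y$ for $y\ge0$, we have
$$s^p\le\left(\frac q{e\alpha_n}\right)^qe^{\alpha_ns^{n'}}\quad\text{for }s\ge0.$$
Then \eqref{MTineq} gives $c_n(p)^p\le C_n(q/(e\alpha_n))^q$. Conversely, for $q\ge2j$ we take $L=q/j$ in \eqref{cyl1}-\eqref{cyl2} and obtain
$$c_n(p)^p\ge c\,e^{-q}\left(\frac{q-j}{\alpha_n}\right)^q\ge c\,e^{-2j}\left(\frac q{e\alpha_n}\right)^q.$$
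It remains to take $p$-th roots.
\hfill$\square$

\appendix

\section{Some useful results}

The following facts from potential theory can be found e.g. in \cite[Chapters 4-6]{AG}.

\begin{prop}\label{potential}
Let $\Omega$ be admissible. Then $\de\Omega$ is not polar, and $\Omega$ has a Green function $G=F-H>0$ with pole at $0$, where $H$ is harmonic in $\Omega$. It is the increasing limit of the Green functions of any exhaustion of $\Omega$. It tends to $0$ at every point of $\de\Omega$ outside a polar set. Moreover, a relatively closed polar subset of a domain has measure zero, does not disconnect the domain, and is removable for bounded harmonic functions.
\end{prop}

The next statement is the Morse-Sard theorem for analytic functions, see \cite{SS}.

\begin{prop}\label{sard}
A real-analytic function on an open subset of $\R^n$ takes only finitely many values on any compact set of critical points.
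\end{prop}

We use optimal transport in the following form.

\begin{prop}\label{brenier}
Let $E,\tilde E\subset\R^n$ be non-empty bounded open sets with $|E|=|\tilde E|$. There are convex Lipschitz functions $\varphi,\tilde\varphi:\R^n\to\R$ whose gradients $T=\nabla\varphi$ and $\tilde T=\nabla\tilde\varphi$ have the following properties.
\begin{itemize}
\item[(i)] $T$ pushes $\chi_Edx$ forward to $\chi_{\tilde E}dx$, and $\tilde T(T(x))=x$ for a.e. $x\in E$.
\item[(ii)] $|T|\le\sup_{\tilde E}|y|$ a.e. in $\R^n$.
\item[(iii)] $\diver T\ge n\chi_E$ and $\diver\tilde T\ge n\chi_{\tilde E}$ in the sense of distributions on $\R^n$.
\end{itemize}
\end{prop}

\begin{proof}
Properties (i) and (ii) are Brenier's theorem \cite{bre}, with the potentials extended to $\R^n$ as suprema of affine functions with slopes in $\tilde E$ and in $E$ respectively. By \cite{mcc} the Alexandrov Hessian of $\varphi$ has determinant $1$ a.e. in $E$. By the arithmetic-geometric mean inequality its trace is at least $n$ there. The distributional Laplacian of a convex function is a non-negative measure, whose absolutely continuous part is this trace. This gives (iii) for $T$, and the same argument applies to $\tilde T$.
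\end{proof}

Finally we record the Faber-Krahn inequality on spheres with an error term. Here $\nabla_T$ denotes the tangential gradient.

\begin{lemma}\label{FK}
Let $n\ge3$ and $\kappa=j\,b_{n-1}^{1/(n-1)}$. There is $C_0=C_0(n)$ such that every Lipschitz function $v$ on $\de B_s$ which vanishes outside a set of area $A>0$ satisfies
$$\int_{\de B_s}|\nabla_Tv|^2dS\ge\left(\kappa^2A^{-\frac2{n-1}}-\frac{C_0}{s^2}\right)\int_{\de B_s}v^2dS.$$
\end{lemma}

\begin{proof}
By scaling we may take $s=1$. By spherical symmetrization \cite{spe} we may assume that $v$ depends only on the distance $\theta$ from a pole and vanishes for $\theta>\theta_0$, where the cap $\{\theta<\theta_0\}$ has area $A$. If $\theta_0\ge\frac\pi2$, the bracket is negative for $C_0$ large.

Otherwise put $\beta:=(\sin\theta_0/\theta_0)^{n-2}$. On $(0,\theta_0)$ we have $\beta\theta^{n-2}\le\sin^{n-2}\theta\le\theta^{n-2}$. Comparing with the ball of radius $\theta_0$ in $\R^{n-1}$ we get
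$$\int|\nabla_Tv|^2dS\ge\frac{\beta j^2}{\theta_0^2}\int v^2dS,\qquad A\ge\beta\,b_{n-1}\theta_0^{n-1}.$$
The second inequality says that $\kappa^2A^{-\frac2{n-1}}\le\beta^{-\frac2{n-1}}j^2\theta_0^{-2}$. Since $\beta=1+O(\theta_0^2)$, the quantity $\big(\beta^{-\frac2{n-1}}-\beta\big)j^2\theta_0^{-2}$ is bounded for $\theta_0\in(0,\frac\pi2]$, and the lemma follows.
\end{proof}

\end{document}
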